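\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{F}}

\newtheorem{Def}{Definition}
\newtheorem{Protocol}{Protocol}
\newtheorem{Cl}{Claim}
\newtheorem{Lem}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Scenario}{Scenario}
\newtheorem{Cor}{Corollary}

\begin{document}

\title{Blind quantum computation against general attacks,\\ at a cost independent of the circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alice would like Bob to evaluate a known function $f$ on her secret input $x$. Can she \emph{keep $x$ from him, unconditionally, without paying for every gate of his circuit}? Arrighi and Salvail gave a cheat-sensitive solution for random verifiable functions and individual attacks. We give one which resists all attacks, prevents leakage instead of merely detecting it, and covers every function whose values Alice can check, if necessary through an interactive proof. Alice only sends states, and Bob's replies are classical. With $N$ decoys on average, Bob learns a fraction $O(1/N)$ of a long random input, whether or not he is caught. This is optimal when $f$ is used as a black box. For polynomials of low degree the input may be arbitrary and the error is exponentially small. In particular, a client who sends one message of BB84 states, and is classical afterwards, can have NP-hard problems solved blindly.
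\end{abstract}

\maketitle

\section{Introduction}

A client Alice holds an input $x$, and a server Bob has the means to compute $f(x)$. Alice does not trust Bob with $x$. If she delegates in order to save work, then a blind protocol should meet two requirements. Her effort should be governed by the length of her question and of its answer, and not by the size of the circuit in between. His effort should stay close to that of evaluating $f$. We ask how much privacy is compatible with both, when no computational assumption is made about a dishonest Bob.

Classically the scope is narrow. Abadi, Feigenbaum and Kilian \cite{AFK} showed that an NP-hard function cannot be computed blindly unless the polynomial hierarchy collapses. Beaver and Feigenbaum \cite{BF,BFKR} escaped this obstacle by using several servers which never communicate.

Arrighi and Salvail \cite{AS} proposed a quantum protocol with a single server. It applies to \emph{random verifiable} functions, those for which Alice can efficiently produce pairs $(q,f(q))$ with $q$ uniform. She hides her input, itself uniform among $n$ values, among $N$ superposed decoys. They proved that if Bob guesses $x$ with probability $G$, then he is detected with probability
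\begin{equation}\label{old}
D\geq 1-F(G)^N,
\end{equation}
where
\begin{equation*}
F(G)=\frac12+\frac1{2n}\Big(\sqrt G+\sqrt{(n-1)(1-G)}\Big)^2 .
\end{equation*}
For a Bob who gains $I$ bits, they apply this with $G=2^I/n$. The proof assumes that Bob attacks each transmission separately. The guarantee is also weak unless he learns nearly everything: since $1-F(G)\leq G$ for $G\geq 1/n$, it promises detection with probability at most $N/\sqrt n$ when he learns half the bits of $x$. They conjectured security against coherent attacks, and asked for tamper prevention, for a simpler client and for a larger class of functions.

Later work went mostly in another direction. Universal protocols \cite{BFK,ABEM,FK,GMMR} handle any quantum circuit, but the number of qubits sent by Alice grows with the circuit. Even economical versions use one qubit per non-Clifford gate \cite{Broadbent,Lovsted}. This dependence has been removed under computational assumptions or with a random oracle \cite{Mahadev,Zhang}, most recently from one-way functions \cite{BM}. The closest unconditional result is the protocol for quantum private queries of Giovannetti, Lloyd and Maccone \cite{GLM}. For unique checkable answers, they show that a server who passes with probability above $1-D$ on every query learns at most $631D^{1/4}\log n$ bits. A server who accepts a constant risk can still read the query. Protocols for quantum private information retrieval with little communication have been proved private against servers who appear honest throughout and keep a classical database \cite{ABCGLS}. Finally, Aaronson, Cojocaru, Gheorghiu and Kashefi \cite{ACGK} asked whether one quantum message followed by classical interaction could allow NP-hard functions to be computed blindly, and gave evidence that it could not.

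We obtain the following results, all against an arbitrary, computationally unbounded Bob. Logarithms are in base $2$ and $h$ is the binary entropy.

First, every random verifiable function has a protocol with $N\geq2$ decoys on average for which
\begin{align}
D&\geq N\big(1-F(G)\big),\label{new}\\
I&\leq \frac{2\log n}{N+2}+h\Big(\frac2{N+2}\Big).\label{newI}
\end{align}
Inequality (\ref{new}) implies (\ref{old}). Inequality (\ref{newI}) holds however willing Bob is to be caught. Similar bounds hold, using only BB84 states, for any function whose values can be checked by an interactive proof (Claim \ref{random}). To our knowledge, no earlier unconditional protocol prevents leakage for such classes while meeting both of our requirements.

Second, for checkable polynomials of low degree we remove the assumption that $x$ is random and make the error exponentially small (Claim \ref{worst}). One initial message of BB84 states suffices (Claim \ref{single}). This answers the question of \cite{ACGK} positively, for statistical blindness.

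Third, both the order $1/N$ and the need for an unpredictable input are unavoidable when $f$ is a black box (Claim \ref{limits}).

Section \ref{principles} explains the ideas and defines our class of functions. Section \ref{tradeoff} proves the tradeoff on which security rests. Section \ref{protocols} states the protocols and establishes their security and its limits. Section \ref{conclusion} lists what remains open.

\section{Principles of the Solution}\label{principles}

Let $S\subseteq\{0,1\}^\ell$ have $n\geq2$ elements and let $f:S\to\{0,1\}^m$. Bob can apply the unitary
\begin{equation*}
U_f\ket{q,r}=\ket{q,r\oplus f(q)}.
\end{equation*}
Our first step is to make him erase the question as he answers it. Alice sends $\ket{x,r}$ with $r$ uniform. Bob applies $U_f$, measures the first register in the Hadamard basis and the second in the computational basis, and reports the outcomes $d$ and $c$. The pair $(d,c)$ is uniform whatever $x$ is, and Alice reads $f(x)=c\oplus r$. Decoys will force him to make this measurement. The use of a Hadamard measurement as a certificate of deletion comes from \cite{CW,BI}, and it has been combined with computationally secure delegation in \cite{BK}. The parity check in our first kind of decoy is that of \cite{BCMVV}.

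The second step concerns the schedule. Suppose Alice always sends all her states. Then no bound like (\ref{old}) survives general attacks. Bob may toss a fair coin, and measure either every query or none. This gives $G=\frac12+\frac1{2n}$ and $D\leq\frac12$ for every $N$, whereas $F(G)^N\to0$. In particular Conjecture 1 of \cite{AS} is false as stated. We therefore let Alice stop at the first failed decoy. In each round she sends her true input with probability $1/(N+1)$, independently of the past. Whatever Bob has stored so far, the state in front of him is then $N$ times more likely to be a decoy than not.

The third step enlarges the class of functions. Bob's replies are classical, and a decoy need not stay secret once it has been answered. So Alice can simply ask him to prove that his answer was right.

\begin{Def}[Checkable functions]\label{checkable}
The function $f$ is \emph{checkable} if Alice has two efficient classical procedures. The first draws a uniform $q\in S$ together with an auxiliary string. The second is a test, possibly interactive, which takes these and a claimed value $y$. If $y=f(q)$, an honest Bob always passes. If $y\neq f(q)$, then for every $q$ and auxiliary string no strategy passes with probability above $1/2$.
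\end{Def}

The test exchanges classical messages and uses fresh coins, so it is also sound against a quantum Bob. Any efficiently computable function of $f(q)$, such as one of its bits, is checkable too: Bob states $f(q)$ and Alice tests it.

A random verifiable function is checkable, with $f(q)$ as the auxiliary string. So is a function whose graph is in NP, such as the factorization of an arbitrary integer. So is a function computed by log-space uniform circuits of size $\Sigma$ and depth $\delta$. Here the proof system of \cite{GKR} costs Alice time $(\ell+m)\,\mathrm{poly}(\delta,\log \Sigma)$ and Bob time $\mathrm{poly}(\Sigma)$. If Bob's time is unrestricted, every function computable in polynomial space with outputs of polynomial length is checkable \cite{Shamir}.

\section{Information Gain versus Detection Tradeoff}\label{tradeoff}

We study one round, then one query among decoys, then several queries. Unless stated otherwise, $\E$ denotes an average over uniform elements of $S$.

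\begin{Scenario}[One round]\label{round}
Alice sends a block of $\ell+m$ qubits, and Bob returns $d\in\{0,1\}^\ell$ and $c\in\{0,1\}^m$. She then announces which of the following the block was.

\emph{A query at $q$.} The block is $\ket{q,r}$ with $r$ uniform. Alice takes $c\oplus r$ as the answer.

\emph{A pair decoy}, available when $f$ is random verifiable. Alice draws $q,q'\in S$, $c_0\in\{0,1\}^m$ and a bit $\sigma$, uniformly and independently. If $q\neq q'$ she sends
\begin{equation*}
\frac{\ket{q,c_0\oplus f(q)}+(-1)^\sigma\ket{q',c_0\oplus f(q')}}{\sqrt2},
\end{equation*}
and Bob passes if $c=c_0$ and $d\cdot(q\oplus q')=\sigma$ modulo $2$. If $q=q'$ she sends $\ket{q,c_0\oplus f(q)}$, and he passes if $c=c_0$.

\emph{A product decoy}, available when $f$ is checkable, $S=\{0,1\}^\ell$ and $m=1$. With probability $1/4$ Alice sends $H^{\otimes\ell}\ket{d_0}\otimes\ket+$ with $d_0$ uniform, and Bob passes if $d=d_0$. Otherwise she draws $q$ as in Definition \ref{checkable} and sends $\ket{q,r}$ with $r$ uniform. Bob passes if the test accepts the value $c\oplus r$.
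\end{Scenario}

An honest Bob always passes. For a pair decoy, $U_f$ leaves the second register in the state $\ket{c_0}$. For the Hadamard block, $U_f$ acts as the identity.

A general Bob applies an isometry $\sum_{d,c}\ket{d,c}\otimes K_{dc}$ to the block and his memory, and hands over the first register. Let $\beta$ be the joint state of his memory and of everything else before the round. We take it to be pure, and allow it to be unnormalized. For $v\in\{0,1\}^m$ define
\begin{multline*}
A_v(q)\beta=2^{-m/2}\sum_{d,c}(-1)^{d\cdot q}\ket{d,c}\\
\otimes K_{dc}\big(\ket{q,c\oplus v\oplus f(q)}\otimes\beta\big),
\end{multline*}
and set $A(q)=\sum_v\ket v\otimes A_v(q)$.

Substituting $r=c\oplus v\oplus f(q)$ shows that $A(q)$ is an isometry. It describes a query at $q$ in which Alice obtains $f(q)\oplus v$: measuring the registers $v,d,c$ produces exactly the state of the real experiment. The signs $(-1)^{d\cdot q}$ disappear in this measurement. Bob never acts on these registers, although he may keep copies of $d$ and $c$. So we may postpone the measurement until the end. The register $v$ serves only in the analysis.

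Split $A(q)=C+T(q)$, where
\begin{equation*}
C=\ket0\otimes\E A_0(q).
\end{equation*}
The \emph{clean} part $C$ gives the right answer and does not depend on $q$. We call $T(q)$ the \emph{tampered} part. If $Q$ projects onto $v\neq0$, then
\begin{equation}\label{orth}
QC=0,\qquad Q\,\E T(q)=\E T(q).
\end{equation}
The cross terms in $\E\|A(q)\beta\|^2$ therefore vanish, and
\begin{equation}\label{weight}
w:=\E\|T(q)\beta\|^2=\|\beta\|^2-\|C\beta\|^2 .
\end{equation}

\begin{Proposition}[One decoy]\label{one}
In Scenario \ref{round}, the branch in which Bob fails a decoy has squared norm at least $\gamma w$. Here $\gamma=1/2$ for pair decoys and $\gamma=1/8$ for product decoys.
\end{Proposition}

\emph{Proof.} Normalize $\beta$. Write $\phi_v(q)=A_v(q)\beta$ and $\ov\phi_v=\E\phi_v(q)$.

Consider a pair decoy with $q\neq q'$. Each reply $(d,c)$ is accepted for exactly one choice of $(c_0,\sigma)$, and for that choice $(-1)^\sigma=(-1)^{d\cdot q}(-1)^{d\cdot q'}$. Bob thus passes with probability
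\begin{equation*}
\tfrac14\|\phi_0(q)+\phi_0(q')\|^2 .
\end{equation*}
The formula is also correct for $q=q'$. Its average is
\begin{equation*}
\tfrac12\big(\E\|\phi_0\|^2+\|\ov\phi_0\|^2\big)\leq\tfrac12\big(1+\|C\beta\|^2\big)=1-\tfrac w2 .
\end{equation*}

Consider a product decoy. Put $u_v=\phi_v-\ov\phi_v$, so that $w=\E\|u_0\|^2+\E\|\phi_1\|^2$. The vector
\begin{equation*}
\phi_0(q)+\phi_1(q)=\sum_{d,c}(-1)^{d\cdot q}\ket{d,c}\otimes K_{dc}(\ket{q,+}\otimes\beta)
\end{equation*}
has norm $1$. Bob passes on the Hadamard block with probability
\begin{equation*}
\sum_{d,c}\big\|\E(-1)^{d\cdot q}K_{dc}(\ket{q,+}\otimes\beta)\big\|^2=\|\ov\phi_0+\ov\phi_1\|^2 .
\end{equation*}
Hence he fails on it with probability $\E\|u_0+u_1\|^2$. On the other kind of block his answer is wrong with probability $\E\|\phi_1\|^2$, and the test then rejects with probability at least $1/2$. In all he fails with probability at least
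\begin{equation*}
\tfrac14\E\|u_0+u_1\|^2+\tfrac38\E\|\phi_1\|^2 .
\end{equation*}
This is at least $w/8$, because $\|u_0\|^2\leq2\|u_0+u_1\|^2+2\|u_1\|^2$ and $\E\|u_1\|^2\leq\E\|\phi_1\|^2$.\hfill$\Box$\\

Product decoys are partly distinguishable from queries, and the proof does not need them to be otherwise. What matters is that the bound holds for every $\beta$. We can then apply it whatever Bob has kept from earlier rounds.

\begin{Scenario}[One stage]\label{stage}
Fix an integer $N\geq1$ and let $p=1/(N+1)$. To obtain $f(q)$, Alice repeats Scenario \ref{round} as in Figure \ref{fig}, until she has either sent the query or aborted.
\end{Scenario}

\begin{figure}[!h]
\centering
\fbox{\begin{minipage}{7.8cm}
\begin{tabbing}
\quad\=$A$: \=\kill
Repeat:\\
\>$A$: \>With probability $p$ prepare a query at $q$,\\
\>\>otherwise a fresh decoy. Send it to $B$.\\
\>$B$: \>Act jointly on the block and on memory.\\
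\>\>Send $(d,c)$ to $A$.\\
\>$A$: \>Announce the kind of block.\\
\>\>If a query, keep the answer and end the stage.\\
\>\>If a decoy, check it, and abort if $B$ fails.
\end{tabbing}
\end{minipage}}
\caption{\label{fig}\textsc{One stage / general attacks.}}
\end{figure}

An honest stage contains $N$ decoys on average. From now on we keep all coins and messages in registers, so that a stage acts as an isometry $V(q)$ between separable Hilbert spaces. We set $v=0$ when no query is sent.

\begin{Proposition}[One stage / general attacks]\label{onestage}
We can write $V(q)=Z+C+T(q)$, where $Z$ is the aborting branch and neither $Z$ nor $C$ depends on $q$. Equation (\ref{orth}) holds, $QZ=0$, and for every $\beta$
\begin{gather}
\|Z\beta\|^2\geq\gamma N\,\E\|T(q)\beta\|^2,\label{abort}\\
\|C\beta\|^2+(1+\gamma N)\,\E\|T(q)\beta\|^2\leq\|\beta\|^2.\label{potential}
\end{gather}
\end{Proposition}

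\emph{Proof.} Let $L_i$ be the branch in which the first $i$ blocks are decoys and Bob passes them all. It does not depend on $q$. Let $C^{(i)}+T^{(i)}(q)$ describe a query in the following round. Then
\begin{equation*}
V(q)=Z+\sqrt p\sum_{i\geq0}W_i\big(C^{(i)}+T^{(i)}(q)\big)L_i .
\end{equation*}
The isometry $W_i$ records that the stage ended with a query in round $i+1$, and includes Bob's reaction to this announcement. It does not depend on $q$ or act on $v$. The ranges of $Z$ and of the $W_i$ are mutually orthogonal. Let $C$ collect the clean terms of the sum and $T(q)$ the tampered ones. Equation (\ref{orth}) holds term by term.

Put $w_i=\E\|T^{(i)}(q)L_i\beta\|^2$, so that $\E\|T(q)\beta\|^2=p\sum_iw_i$. Bob applies the same isometry in round $i+1$ whether the block is a query or a decoy. Proposition \ref{one} thus gives
\begin{equation*}
\|Z\beta\|^2\geq(1-p)\gamma\sum_iw_i .
\end{equation*}
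As $1-p=Np$, this is (\ref{abort}). As in (\ref{weight}), we have
\begin{equation*}
\|\beta\|^2=\|Z\beta\|^2+\|C\beta\|^2+\E\|T(q)\beta\|^2 ,
\end{equation*}
and (\ref{potential}) follows.\hfill$\Box$\\

Now let Alice run $k$ stages, with public functions $f_1,\dots,f_k$ on $S$ and queries $q_1,\dots,q_k$ chosen in advance. On a branch that has already aborted, $C_j$ and $T_j$ are zero and $Z_j$ does nothing. The final state is
\begin{equation*}
\Psi=V_k(q_k)\cdots V_1(q_1)\beta_0 ,
\end{equation*}
where the unit vector $\beta_0$ does not depend on the queries. Expand each factor as $(Z_j+C_j)+T_j(q_j)$. Let $\Psi_{<b}$ be the sum of the terms with fewer than $b$ tampered factors.

We shall need correlated queries, whereas Proposition \ref{onestage} concerns a fresh uniform one. To bridge this gap we group terms by the position of their $b$-th tampered factor. Forbes and Kelley \cite{ForbesKelley} used such a grouping for the Fourier expansion of branching programs. The need for about twice as much independence against attacks in superposition is known from secret sharing \cite{DFNS}.

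\begin{Lem}[Few stages are tampered with]\label{few}
Let $b\geq1$. Suppose that any $2b-1$ or fewer of the queries are independent and uniform. With averages taken over the queries:

(i) $\E\|\Psi-\Psi_{<b}\|^2\leq k(1+\gamma N)^{-b}$;

(ii) $\E\ket{\Psi_{<b}}\bra{\Psi_{<b}}$ is the same for all such distributions;

(iii) $\Psi_{<b}$ lies in the subspace where fewer than $b$ answers are wrong.
\end{Lem}

\emph{Proof.} Each term of $\ket{\Psi_{<b}}\bra{\Psi_{<b}}$ depends on at most $2b-2$ queries, which gives (ii). Let $Q_j$ project onto $v\neq0$ in stage $j$. It annihilates $Z_j+C_j$ and commutes with all later stages, which gives (iii).

For a set $J$ of stages with largest element $j$, let $\Phi_J=X_j\cdots X_1\beta_0$. Here $X_i=T_i(q_i)$ if $i\in J$, and $X_i=C_i$ otherwise. Let $\Theta_j$ be the sum of the $\Phi_J$ with $|J|=b$ and $\max J=j$. No tampered factor can follow an abort, so
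\begin{equation*}
\Psi-\Psi_{<b}=\sum_{j=1}^kV_k(q_k)\cdots V_{j+1}(q_{j+1})\,\Theta_j .
\end{equation*}
The $V_i(q_i)$ are isometries for all values of the queries. Hence
\begin{equation*}
\|\Psi-\Psi_{<b}\|^2\leq k\sum_j\|\Theta_j\|^2 .
\end{equation*}
Each inner product $\langle\Phi_J,\Phi_{J'}\rangle$ in $\|\Theta_j\|^2$ depends on at most $2b-1$ queries, because $j\in J\cap J'$. We may therefore compute its average as if all the queries were independent, and we do so from here on.

If $J\neq J'$, pick $i\in J'\setminus J$ and average over $q_i$ first. By (\ref{orth}) the average of $\Phi_{J'}$ lies in the range of $Q_i$. The vector $\Phi_J$ does not depend on $q_i$, and $Q_i\Phi_J=0$. So the inner product averages to zero, and
\begin{equation*}
\sum_j\E\|\Theta_j\|^2=\sum_{|J|=b}\E\|\Phi_J\|^2=:\theta_b(\beta_0).
\end{equation*}

Put $z=1+\gamma N$ and $\theta_0(\beta)=\|\beta\|^2$. We show that $\theta_b(\beta)\leq z^{-b}\|\beta\|^2$ for all $b$ and $\beta$, by induction on the number of stages. This is clear if $b=0$ or if there is no stage. Otherwise let $\theta'$ refer to stages $2,\dots,k$. Then
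\begin{align*}
\theta_b(\beta)&=\theta'_b(C_1\beta)+\E\,\theta'_{b-1}\big(T_1(q_1)\beta\big)\\
&\leq z^{-b}\big(\|C_1\beta\|^2+z\,\E\|T_1(q_1)\beta\|^2\big)\\
&\leq z^{-b}\|\beta\|^2
\end{align*}
by (\ref{potential}). This proves (i).\hfill$\Box$\\

Our last lemma turns closeness to a fixed vector into bounds on information. Its first inequality is the calculation behind Banaszek's tradeoff \cite{Banaszek} and its version for decoys \cite{decoys}.

\begin{Lem}[Nearly constant states]\label{info}
Let $\Psi(x)$, $x\in S$, be unit vectors with $\E\|\Psi(x)-\Psi_0\|^2\leq\varepsilon$ for some fixed vector $\Psi_0$. Suppose a measurement guesses a uniform $x$ with probability $G$. Then $1-F(G)\leq\varepsilon/2$.

If $\varepsilon\leq1/2$, then the outcome of any measurement has mutual information at most $\varepsilon\log n+h(\varepsilon)$ with $x$. Moreover the mean squared trace distance of $\Psi(x)$ from some fixed state is at most $\varepsilon$.
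\end{Lem}

\emph{Proof.} The mean $\ov\Psi=\E\Psi(x)$ minimizes the mean squared distance, so $1-\|\ov\Psi\|^2\leq\varepsilon$. Let $\{\Pi_y\}_{y\in S}$ be the guessing measurement. Put $p_{yx}=\|\Pi_y^{1/2}\Psi(x)\|^2/n$ and $p'_y=\sum_{x\neq y}p_{yx}$. Then $\sum_yp_{yy}=G$ and $\sum_yp'_y=1-G$. The triangle and Cauchy--Schwarz inequalities give
\begin{align*}
1-\varepsilon&\leq\sum_y\|\Pi_y^{1/2}\ov\Psi\|^2\leq\frac1n\sum_y\Big(\sum_x\sqrt{p_{yx}}\Big)^2\\
&\leq\frac1n\sum_y\Big(\sqrt{p_{yy}}+\sqrt{(n-1)p'_y}\Big)^2\\
&\leq\frac1n\Big(\sqrt G+\sqrt{(n-1)(1-G)}\Big)^2 .
\end{align*}
The last expression equals $2F(G)-1$.

The unit vector $\chi=\ov\Psi/\|\ov\Psi\|$ satisfies $\E|\langle\chi,\Psi(x)\rangle|^2\geq\|\ov\Psi\|^2\geq1-\varepsilon$. This is the statement about trace distance. It also shows that $\E\ket{\Psi(x)}\bra{\Psi(x)}$, which has rank at most $n$, has an eigenvalue of at least $1-\varepsilon$. Its entropy is thus at most $\varepsilon\log n+h(\varepsilon)$, and Holevo's bound applies.\hfill$\Box$

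\section{Protocols and Security}\label{protocols}

\begin{Protocol}[Interactive version]\label{interactive}
Alice holds $x$. The functions $f_1,\dots,f_k$ are public.\\
Step 0. Alice derives queries $q_1,\dots,q_k$ from $x$.\\
Step 1. For $j=1,\dots,k$ she runs Scenario \ref{stage} with $f_j$ and $q_j$. If Bob fails a decoy, she aborts the whole protocol and tells him so.\\
Step 2. She computes her output from the $k$ answers.
\end{Protocol}

In its simplest use, Alice asks for $f(x)$ directly.

\begin{Cl}[Security for random inputs]\label{random}
Let $x$ be uniform in $S$ and independent of Bob's initial state. Fix any attack. Let $D$ be the probability that Alice aborts, $G$ the probability that Bob guesses $x$, and $I$ his mutual information with $x$. Both $G$ and $I$ refer to all runs, aborted or not. Consider two cases.

(a) The function $f$ is random verifiable, and Alice makes one query, at $x$, with pair decoys. Put
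\begin{equation*}
\varepsilon=\min\Big\{\frac{2D}N,\frac2{N+2}\Big\}.
\end{equation*}

(b) The function $f$ is checkable on $\{0,1\}^\ell$, and Alice queries each of its $m$ output bits at $x$, with product decoys. Put $\varepsilon=8m/(N+8)$.

In both cases Alice outputs a wrong value with probability at most $\varepsilon$, and $1-F(G)\leq\varepsilon/2$. If $\varepsilon\leq1/2$, then
\begin{equation*}
I\leq\varepsilon\log n+h(\varepsilon),
\end{equation*}
and the mean squared trace distance of Bob's final state from a state independent of $x$ is at most $\varepsilon$.
\end{Cl}

\emph{Proof.} Let $\Psi(x)$ be the final state. The vector $\Psi_0=\Psi_{<1}$ does not depend on $x$. We first show that $\E\|\Psi(x)-\Psi_0\|^2\leq\varepsilon$.

In case (a), $\Psi(x)-\Psi_0=T(x)\beta_0$ and $D=\|Z\beta_0\|^2$. The bound follows from (\ref{abort}) and (\ref{potential}) with $\gamma=1/2$. In case (b), each query is uniform on its own. The bound is Lemma \ref{few}(i) with $b=1$, $k=m$ and $\gamma=1/8$.

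No answer is wrong in $\Psi_0$, so a wrong output has probability at most $\varepsilon$. Bob's state is a marginal of $\Psi(x)$, and Lemma \ref{info} gives the rest.\hfill$\Box$\\

Case (a) yields (\ref{new}) and (\ref{newI}). Since $N(1-F)\geq1-F^N$, the inequality of \cite{AS} holds for our protocol against all attacks, with $N$ now the mean number of decoys. Some prior knowledge is also tolerated. If Bob knows only that $x$ follows a distribution with all probabilities at most $\Lambda/n$, then the bounds on a wrong output and on the mean squared trace distance grow by a factor of at most $\Lambda$.

For example, take the factoring of a random $\ell$-bit RSA modulus. A pair decoy needs one Hadamard gate and $O(\ell)$ Pauli and controlled-NOT gates. Alice thus reaches leakage parameter $\varepsilon$ with $O(\ell/\varepsilon)$ qubits and Clifford gates on average, whichever factoring circuit Bob uses.

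To protect an arbitrary input, we let successive stages play the part of the separate servers of \cite{BF,BFKR}, whose reduction along random curves we borrow. Let $\K$ be the field with $2^s$ elements, identified linearly with $\{0,1\}^s$. Let $P:\K^\nu\to\K$ be a checkable polynomial of total degree at most $\Delta$. Fix $b\geq1$, put $t=2b-1$, and assume $2^s>t\Delta+1$. Choose distinct nonzero $a_0,\dots,a_{t\Delta}\in\K$. Let $\mu_u$ be the Lagrange coefficients for which $R(0)=\sum_u\mu_uR(a_u)$ whenever $\deg R\leq t\Delta$.

To obtain bit $i$ of $P(x)$, Alice draws a curve
\begin{equation*}
\Gamma(a)=x+a\,y_1+\dots+a^ty_t
\end{equation*}
with independent uniform $y_1,\dots,y_t\in\K^\nu$. For each $u$ she queries the Boolean function ``bit $i$ of $\mu_uP(q)$'' at $q=\Gamma(a_u)$. If these answers are right, their sum modulo $2$ is the bit she wants. She does this with $t$ independent curves and takes the majority, and she uses fresh curves for each bit. In all she makes
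\begin{equation*}
k=st(t\Delta+1)
\end{equation*}
queries. She uses product decoys with $N=24$.

\begin{Cl}[Security for arbitrary inputs]\label{worst}
Put $\eta=2^{-b}\sqrt k$. For every attack and every $x\in\K^\nu$, Alice outputs a wrong value with probability at most $\eta^2$. For any two inputs, Bob's final states are within trace distance $3\eta$. These states include whether and when Alice aborted, and any system initially entangled with Bob.
\end{Cl}

\emph{Proof.} Fix $x$. The values of one curve at $t$ distinct nonzero points are independent and uniform, since the corresponding Vandermonde matrix is invertible. Different curves are independent. So Lemma \ref{few} applies, with $1+\gamma N=4$. The vector $\Omega=\Psi-\Psi_{<b}$ satisfies $\E\|\Omega\|^2\leq\eta^2$.

A wrong majority requires wrong answers on at least $b$ curves. By Lemma \ref{few}(iii) the projector onto this event annihilates $\Psi_{<b}$. The event thus has probability at most $\eta^2$.

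Let $\rho_x=\E\ket\Psi\bra\Psi$ and $\tau=\E\ket{\Psi_{<b}}\bra{\Psi_{<b}}$. Then
\begin{equation*}
\|\rho_x-\tau\|_1\leq\E\big(2\|\Omega\|+\|\Omega\|^2\big)\leq2\eta+\eta^2 .
\end{equation*}
By Lemma \ref{few}(ii), $\tau$ does not depend on $x$. Hence $\frac12\|\rho_x-\rho_{x'}\|_1\leq2\eta+\eta^2$. This is at most $3\eta$ if $\eta\leq1$, and otherwise there is nothing to prove. Tracing out Alice's registers does not increase the distance.\hfill$\Box$\\

An honest run has $25k=O(sb^2\Delta)$ rounds on average. Each costs Alice $\nu s+1$ BB84 states and Bob a constant number of evaluations of $P$, together with at most one test. The overhead for Bob is thus a polynomial in $s$, $b$ and $\Delta$ alone, and the error falls exponentially with $b$.

So far Alice sends qubits in every round. With product decoys she can send them all at the outset.

\begin{Protocol}[Version with one quantum message]\label{onemessage}
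Let $\lambda\geq1$ be an integer and $M=(N+1)(2k+8\lambda)$.\\
Step 0. Alice tosses the coins for the first $M$ rounds of Protocol \ref{interactive}, as if no decoy were to fail. This fixes blocks $\psi_1,\dots,\psi_M$. Blocks after the last query are set to $\ket{0\cdots0}$.\\
Step 1. She draws independent uniform Pauli operators $Y_i$ on $\ell+1$ qubits and sends $\bigotimes_iY_i\psi_i$.\\
Step 2. She runs Protocol \ref{interactive}, except that in round $i$ she sends the classical description of $Y_i$, from which Bob recovers $\psi_i$. She aborts if $M$ rounds do not suffice.
\end{Protocol}

Up to a phase, $Y_i\psi_i$ is a uniform vector of the computational or the Hadamard basis, and the choice of basis does not depend on $x$. Alice can therefore send these states before she knows $x$. Later she draws $Y_i$ uniformly among the Pauli operators which take $\psi_i$ to the state she sent.

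\begin{Cl}[One quantum message suffices]\label{single}
Claims \ref{random}(b) and \ref{worst} hold for Protocol \ref{onemessage}. With an honest Bob, Alice aborts with probability at most $e^{-\lambda}$.
\end{Cl}

\emph{Proof.} The number of successes among $M$ coins of bias $p$ has mean $2k+8\lambda$. By the Chernoff bound it falls below half its mean with probability at most $e^{-\lambda}$. This proves the second statement.

For the first we use teleportation, as is done in \cite{DFPR}. From an attacker $B^*$ on Protocol \ref{onemessage} we build an attacker $B$ on Protocol \ref{interactive}. He prepares $M$ blocks of EPR pairs and gives one half of each pair to $B^*$. When he receives $\psi_i$, he measures it with his $i$-th block of halves in the Bell basis. He gives the resulting Pauli operator to $B^*$ as $Y_i$, and relays all classical messages. If $M$ rounds do not suffice, he tells $B^*$ that Alice has aborted, and replies with zeros from then on.

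The blocks do not depend on Bob's replies, and each Bell measurement commutes with the earlier actions of $B^*$. Nothing changes for $B^*$ if all these measurements are made at the start and the unused outcomes are discarded. In that case he receives $\bigotimes_iY_i\psi_i$ with independent uniform $Y_i$, exactly as in Protocol \ref{onemessage}. So the final state of $B^*$ is part of that of $B$, and a wrong output against $B^*$ is a wrong output against $B$.\hfill$\Box$

\begin{Cor}[An NP-hard problem]\label{nphard}
Alice can learn from an unbounded Bob whether a directed graph on $g$ vertices is Hamiltonian, in time $\mathrm{poly}(g,\lambda)$. She sends one message of BB84 states, independent of the graph, and is classical afterwards. An honest run aborts with probability at most $2^{-\lambda}$. Against any Bob, her output is wrong with probability at most $2^{-\lambda}$, and his final states for any two such graphs are within trace distance $2^{-\lambda}$.
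\end{Cor}

\emph{Proof.} Let $P(x)=\sum_\pi\prod_{i=1}^gx_{i,\pi(i)}$, where $\pi$ ranges over the permutations consisting of one cycle of length $g$. This polynomial has degree $g$. It is computable in polynomial space, and so it is checkable. Alice takes $x_{ij}$ uniform in $\K$ if $(i,j)$ is an arc, and zero otherwise. If the graph is not Hamiltonian then $P(x)=0$. If it is, distinct cycles contribute distinct monomials, and $P(x)=0$ has probability at most $g2^{-s}$ by the Schwartz--Zippel lemma. Apply Claims \ref{worst} and \ref{single}, with $b=s$ a large enough multiple of $\lambda+\lceil\log g\rceil$.\hfill$\Box$\\

The same argument applies within polynomial time. For fixed $\omega$, the polynomial which sums over the $\omega$-cliques of a weighted graph has degree $\binom\omega2$, and it is checkable by \cite{GKR}. Alice can thus have $\omega$-cliques detected blindly in time $g^2\,\mathrm{poly}(\lambda,\log g)$, by an honest Bob who runs in polynomial time.

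Corollary \ref{nphard} should be compared with \cite{ACGK}. There, functions with an ``offline'' scheme revealing nothing beyond the input length are placed in $\mathrm{QCMA/qpoly}\cap\mathrm{coQCMA/qpoly}$. Our blindness is statistical, and we claim nothing about perfectly blind schemes. It is also easy to see where the argument of \cite{AFK} stops here. It takes a transcript as advice, and guesses a key for Alice which is consistent with it. In our protocol a mask $r$ is consistent with an honest reply $c$ only if $c=r\oplus f(q)$. Testing this amounts to evaluating $f$.

It remains to explain why Claim \ref{random} is weaker than Claim \ref{worst}. The next proof uses the adversary method \cite{Ambainis}, and the superposition of databases known from private information retrieval \cite{BB}. A related limit on verification by test rounds appears in \cite{WP}.

\begin{Cl}[Limits of black-box protocols]\label{limits}
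Let $f:S\to\{0,1\}$ and $x\in S$ be uniform and independent. Consider any quantum protocol in which Alice's access to $f$ consists of its values at $L$ points, chosen independently of $f$ and $x$. Suppose an honest Bob accesses $f$ only through $N$ calls to $U_f$, and an honest run outputs $f(x)$ with probability at least $1-\delta$. Put $\kappa=1-2\sqrt\delta-L/n$.

(i) For each $\alpha\in[0,1]$, some attack has $D\leq\delta+\alpha$ and $G\geq\alpha\kappa/(2N)$.

(ii) Given a uniform $y\in S$, Bob can distinguish a run on input $y$ from a run on an independent uniform input, with advantage at least $\kappa/2-(N+L)/n$.
\end{Cl}

\emph{Proof.} Fix Alice's $L$ points. Let $\psi(f,x)$ be the final state of the purified honest run, and $e(f,x)$ the probability that it does not output $f(x)$. Let $W(f,x,y)$ be the sum, over Bob's calls, of the probability that the query register holds $y$. Then $\sum_yW(f,x,y)\leq N$. Write $f^y$ for $f$ with its value at $y$ flipped.

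Suppose $y$ is not one of Alice's points. The runs for $f$ and $f^y$ then differ only in Bob's calls. A call in which $y$ has probabilities $\xi$ and $\xi'$ changes their inner product by at most $2\sqrt{\xi\xi'}\leq\xi+\xi'$. So the quantity $\zeta=1-\mathrm{Re}\langle\psi(f,x),\psi(f^y,x)\rangle$ satisfies
\begin{equation}\label{upper}
\zeta\leq W(f,x,y)+W(f^y,x,y).
\end{equation}
If $x=y$ the two runs have different correct outputs. Splitting the inner product according to whether the output is $f(x)$ gives
\begin{equation}\label{lower}
\zeta\geq1-\sqrt{e(f,x)}-\sqrt{e(f^x,x)}.
\end{equation}

Now average. A uniform $y$ is one of Alice's points with probability at most $L/n$, and $f^y$ is uniform for each $y$. Equations (\ref{upper}) and (\ref{lower}) give $2\,\E W(f,x,x)\geq\kappa$. For (i), Bob behaves honestly with probability $1-\alpha$. Otherwise he measures the query register of a uniformly chosen call, and uses the outcome as his guess.

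For (ii), Bob prepares a qubit in the state $\ket+$. He follows the protocol coherently, using $f$ or $f^y$ according to this qubit, and finally measures it in the Hadamard basis. If $y$ is not one of Alice's points, he finds $\ket-$ with probability $\zeta/2$. On input $y$ this outcome has overall probability at least $\kappa/2$, by (\ref{lower}). On an independent input it has probability at most $(N+L)/n$, by (\ref{upper}).\hfill$\Box$\\

With $\alpha=1$, Fano's inequality gives $I\geq\kappa\log n/(2N)-1$. Also $1-F(G)\to G/2$ as $n\to\infty$. For large $n$, inequalities (\ref{new}) and (\ref{newI}) are therefore optimal among black-box protocols, up to constant factors and the honest error $\delta$. Our own protocol is of this kind once it is cut off after $O(N)$ rounds. Part (ii) shows that a black-box protocol cannot hide arbitrary inputs unless $N+L=\Omega(n)$.

\section{Concluding Remarks}\label{conclusion}

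A server who merely evaluates $f$ and measures can be made to forget what he was asked. For checkable functions and random inputs, the leakage falls inversely with the number of decoys, against every attack and whether or not Bob is caught. For checkable polynomials of low degree it is exponentially small on every input. Alice needs no quantum memory and makes no measurement. Her quantum cost does not depend on Bob's circuit, and her classical cost depends on it only through the checking procedure.

Several questions remain. We have assumed noiseless preparation and transmission, and a practical version would have to tolerate some failed decoys. Our protocols rely on interaction to stop Bob in time, and we have not analysed the non-interactive protocol of \cite{AS}. Above all, we do not know whether negligible error on arbitrary inputs can be reached for general circuits, with an efficient server and a client whose cost is independent of the circuit. Claim \ref{limits} shows that such a protocol would have to use the structure of the circuit.

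\end{document}
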